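\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand\Cb{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\cE{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\step[1]{\smallskip\noindent\underline{\it Step #1}.}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\noindent{\LARGE\bf Fredholm determinants with elementary kernels\\[0.1cm]
for all isomonodromic tau functions on the sphere}
\vspace{0.6cm}
\begin{center}
Claude\\
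Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We represent the isomonodromic tau function of an arbitrary linear system with rational coefficients as the Fredholm determinant of a trace class operator with elementary kernel. The size of the system, the number of poles and their Poincar\'e ranks are unrestricted, the poles may be resonant or ramified, and the monodromy data need not be generic. No auxiliary Riemann-Hilbert problem has to be solved in order to write down the kernel. As an example, we express the general Painlev\'e~I tau function in the whole complex plane through a scalar kernel of Cauchy type on five curves.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}
Gavrylenko and Lisovyy \cite{GL} asked whether Fredholm determinants can describe the general solution of the isomonodromy equations, beyond the special solutions familiar from random matrix theory. They gave a positive answer for Fuchsian systems with generic monodromy. We give one for every system
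\begin{equation}\label{sys}
\partial_z\Phi=\Phi A(z)
\end{equation}
with a rational $N\times N$ matrix $A(z)$.

At each pole $a_1,\ldots,a_n$ of $A(z)dz$ there is a formal solution $E_\nu\hat\Psi_\nu$. Here $\hat\Psi_\nu$ is an invertible formal Taylor series, and the \emph{local model} $E_\nu$ is an elementary matrix function that carries the singular behavior. In an isomonodromic family the poles and the models depend on times $t$, and the tau function of Jimbo, Miwa and Ueno \cite{JMU} is defined by
\begin{equation}\label{jmu}
d\ln\tau_{\mathrm{JMU}}=\omega:=-\sum_{\nu=1}^n\res_{z=a_\nu}\Tr\left(\partial_z\hat\Psi_\nu\,\hat\Psi_\nu^{-1}\,E_\nu^{-1}dE_\nu\right),
\end{equation}
where $d$ is the differential in $t$ at fixed $z$. For the non-resonant systems of \cite{JMU}, Miwa \cite{Mi1,Mi2} expressed $\tau_{\mathrm{JMU}}$ through free fermions and proved that it is holomorphic. Palmer \cite{Pal} showed that it vanishes exactly where the inverse monodromy problem has no solution.

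The determinant of \cite{GL} is assembled from solutions of $3$-point Fuchsian systems. They are hypergeometric for $N=2$, but for $N\ge3$ they are explicit only in special cases, such as that of \cite{GIL}. One also has to assume that the exponents are non-resonant and that the $3$-point problems are solvable. The method has been extended to Painlev\'e III and V \cite{GL2,CGL} and to the torus \cite{DDG}. Poles of Poincar\'e rank greater than one, which occur for Painlev\'e I, II and IV, were left in \cite{GL} as an open problem. The closest later results known to us are the following.
\begin{itemize}
\item Bertola \cite{Ber} factored an analytic jump on a simple closed contour into triangular matrices. He obtained a determinant whose logarithmic differential is the Malgrange form plus an explicit contour integral.
\item Desiraju \cite{Des} applied this idea to the homogeneous Painlev\'e II equation with generic Stokes data. Her kernel involves parabolic cylinder functions, and the logarithmic derivatives of the determinant and of the tau function differ by an additional regular term.
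\item Hao and Neitzke \cite{HN} proposed a formula in rank two that contains a regularized determinant on a spectral network. It requires a renormalization at the vertices of the network. Related fermionic expressions go back to Moore \cite{Moo}.
\end{itemize}

We compare (\ref{sys}) with a reference system solved by the local models themselves, and factor all jumps of the resulting Riemann-Hilbert problem (RHP) into unipotent matrices, as in \cite{Ber}. This leads to an integrable operator $K$ in the sense of \cite{IIKS}. The difficulty is that the arcs of the contour meet at a vertex, so that $K$ is in general not compact. The new step is to prolong the arcs through the vertex without crossings and then let their jumps fade out. After this, $K$ is the sum of a trace class operator and a nilpotent operator independent of $t$. A $3\times3$ block rearrangement turns it into a trace class operator with the same nonzero eigenvalues.

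\begin{maintheo}\label{thA}
Let the local models be normalized as in Definition~\ref{norm}, and let the Stokes and connection matrices be arbitrary monodromy data. In a neighborhood of any point of the space of times,
\begin{equation}\label{main}
\tau_{\mathrm{JMU}}(t)=\mathrm{const}\cdot\det\left(\one-\mathbf K(t)\right).
\end{equation}
Here $\mathbf K$ is a trace class operator on $\Cb^3\otimes L^2(\hat\Sigma)$, and $\hat\Sigma$ is a finite union of arcs. The kernel of $\mathbf K$ is a piecewise elementary function, given by (\ref{K}), (\ref{M}) and (\ref{bigK}) for the contour of Proposition~\ref{reduction}. The determinant is holomorphic in $t$, and it vanishes if and only if the inverse monodromy problem has no solution.
\end{maintheo}

The normalization does not restrict the system (Lemma~\ref{normlemma}). For the systems of \cite{JMU} and for all Fuchsian systems, undoing it multiplies (\ref{main}) by an elementary function. The formula usually holds in a large domain; for Painlev\'e II and IV this is the whole $t$-plane (Remark~\ref{global}).

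For a given equation the contour can be simplified considerably. We do this for Painlev\'e I,
\begin{equation}\label{PI}
q''=6q^2+t,\qquad (\ln\tau_{\mathrm I})'=H:=\tfrac12q'^2-2q^3-tq,\qquad q=-(\ln\tau_{\mathrm I})''.
\end{equation}
For $k=-2,\ldots,2$, let $\Gamma_k$ be a path that starts at $z=1$ with $\arg z=-2\pi$, runs counterclockwise along a convex loop around $0$, and then follows the ray $1+e^{2\pi ik/5}\mathbb R_{\ge0}$. The loops are smooth arcs and are nested, with $k=-2$ outermost. The loops and rays meet only at $z=1$, where all their directions are distinct. Given $\sigma\in\Cb$ and $b\in\Cb^\times$, define on the loops
\begin{equation}\label{weights}
\begin{gathered}
y=\frac{z^{1/4}+z^{-1/4}}2,\qquad c=\frac{i\left(z^{1/4}-z^{-1/4}\right)}2,\qquad \chi=e^{2\pi i\sigma y^2},\\
f_{-2}=\frac{\chi-c}{y},\quad f_{-1}=\frac{(1-b)y}{\chi},\quad f_0=\frac{1-\chi}{by},\quad f_1=by,\quad f_2=\frac{1-c-f_0f_{-1}}{y}.
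\end{gathered}
\end{equation}
On the ray, $f_k$ keeps the value it has reached at the end of the loop. On $\Gamma_k$ we put $f=f_k$ and use the coordinate $\xi=(-1)^kz^{1/2}$.

\begin{maintheo}\label{thB}
Let $q$ be any solution of Painlev\'e I. After a substitution $q(t)\mapsto\epsilon^2q(\epsilon t)$ with a suitable fifth root of unity $\epsilon$, there are $\sigma$ and $b$ such that, for all $t\in\Cb$,
\begin{equation}\label{PIdet}
\tau_{\mathrm I}(t)=\mathrm{const}\cdot\det(\one+\mathcal K),\qquad
(\mathcal K\mu)(\xi)=\frac1{2\pi}\sum_{k=-2}^2\int_{\Gamma_k}\frac{\sqrt{f(\xi)}\sqrt{f(\eta)}\,e^{-\theta(\xi)-\theta(\eta)}}{\xi+\eta}\,\mu(\eta)\,d\eta,
\end{equation}
where $\theta(\xi)=\frac45\xi^5+t\xi$. The operator acts on $\bigoplus_kL^2(\Gamma_k,|d\xi|)$. The determinant is the absolutely convergent product over its eigenvalues, and it equals the Fredholm determinant $\det(\one-\mathbf K)$ of the associated trace class operator (\ref{bigK}).
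\end{maintheo}

The numbers $b$ and $e^{2\pi i\sigma}$ are two of the Stokes multipliers. One might hope for a single formula, with no choice of $\epsilon$ or of a logarithm, that depends holomorphically on all Stokes data. Proposition~\ref{nogo} shows that there is none.

\subsection{Notation}
As in \cite{GL}, monodromy matrices and jumps act from the left. The $+$ side of an oriented arc is its left side. Matrix units are denoted by $e_{\alpha\beta}$. A \emph{transvection} is a matrix $\one+f\mathsf n$, where $f$ is a scalar and $\mathsf n=\mathbf u\mathbf v$ is the product of a column and a row with $\mathbf v\mathbf u=0$. A function on an arc is \emph{flat} at an endpoint if it is smooth up to that point and vanishes there with all its derivatives. Kernels act by $(K\mu)(z)=\int K(z,w)\mu(w)dw$, and $\res F$ means the residue of $F\,dz$.

\subsection{Outline of the paper}
Section~\ref{secRH} converts the inverse monodromy problem into an RHP on what we call an admissible contour. In Section~\ref{secdet} we attach a Fredholm determinant to any such contour, locate its zeros and compute its differential, which proves Theorem~\ref{thA}. Section~\ref{secPI} treats Painlev\'e~I.

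\subsection{Perspectives}
Three questions are not settled here.
\begin{enumerate}
\item The minor expansion of the determinant of \cite{GL} produces Nekrasov sums. We do not obtain such sums, nor their conjectural long-distance counterparts discussed in \cite{ILTZ}.
\item For irregular poles with $N\ge3$, Stokes rays may overtake one another as $t$ varies. Our contour then has to be rebuilt. The two determinants agree up to a constant on the overlap of their domains, and we do not compute this constant.
\item The analysis at the vertex is local. It may therefore be useful in higher genus, where integrable kernels have recently been studied in \cite{BR}.
\end{enumerate}

\section{Riemann-Hilbert problems with unipotent jumps}\label{secRH}
\subsection{Monodromy data}\label{data}
Let $\zeta=z-a$, or $\zeta=1/z$ if $a=\infty$. A local model at $a$ is a function
\begin{equation}\label{model}
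E=e^{Q(\zeta)}\zeta^LP(\zeta).
\end{equation}
Here $Q=\operatorname{diag}(q_1,\ldots,q_N)$ is a polynomial in a root of $\zeta^{-1}$ without constant term, $L$ is a constant matrix with $Q(e^{2\pi i}\zeta)=e^{2\pi iL}Q(\zeta)e^{-2\pi iL}$, and $P^{\pm1}$ are matrices of Laurent polynomials. The monodromy of $E$ is $e^{2\pi iL}$.

We use the classical local theory \cite{BJL,LR} in the following form. At any pole, (\ref{sys}) has a formal solution $e^Q\zeta^LF$ with $F\in\mathrm{GL}(N,\Cb((\zeta)))$. Column reduction of $F$ brings it to the form $E\hat\Psi$ with $\hat\Psi\in\mathrm{GL}(N,\Cb[[\zeta]])$. A neighborhood of $a$ with a radial cut is divided by rays into sectors $0,\ldots,r$, counted counterclockwise from the cut. In sector $j$, slightly enlarged, there is a true solution $\Phi_j$ with $E^{-1}\Phi_j\sim\hat\Psi$, and the functions $E^{-1}\Phi_0$ and $E^{-1}\Phi_r$ agree on the cut. Finally, $\Phi_j=S_j\Phi_{j-1}$, where $S_j$ is a product of matrices $\one+se_{\alpha\beta}$ for which the leading term of $q_\beta-q_\alpha$ has negative real part on the $j$th ray. This condition is open in the direction of the ray. We may therefore split the rays and assume that each $S_j$ is a single such matrix.

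Fix a finite regular point $p$ and Jordan domains $\cD_\nu\ni a_\nu$ whose closures meet only at $p$. Extend the rays and the cut from $a_\nu$ to $p$ by disjoint smooth arcs in $\cD_\nu$, so that sector $0$ borders $\partial\cD_\nu$. All arcs are to have distinct directions at $p$. The \emph{monodromy data} consist of the Stokes factors $S_{\nu,j}$ and of connection matrices $C_{\nu,0}$, which we rescale to have determinant $1$. Put
\[
C_{\nu,j}=S_{\nu,j}C_{\nu,j-1},\qquad \mathsf M_\nu=C_{\nu,r_\nu}^{-1}e^{2\pi iL_\nu}C_{\nu,0}.
\]
We impose only the two usual consistency relations. The product of the $\mathsf M_\nu$ around $p$ is $\one$, and the exponents of $\zeta$ in the functions $\det E_\nu$ add up to zero.

The \emph{inverse monodromy problem} asks for a function $\Phi$ that is holomorphic and invertible off the cuts, bounded near $p$, has the jump $\mathsf M_\nu$ on the $\nu$th cut, and satisfies
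\begin{equation}\label{imp}
E_\nu^{-1}C_{\nu,j}\Phi\sim\hat\Psi_\nu\qquad\text{in sector $j$ at }a_\nu
\end{equation}
for some invertible Taylor series $\hat\Psi_\nu$. Such a $\Phi$ is unique up to a constant right factor and solves a system (\ref{sys}).

In an isomonodromic family, $a_\nu$ and the coefficients of $Q_\nu$, $P_\nu^{\pm1}$ are holomorphic in $t$, and the degrees of the differences $q_\alpha-q_\beta$ are constant. The matrices $L_\nu$ and the monodromy data do not depend on $t$. We fix a point $t^0$. The inverse problem is not assumed to be solvable there.

\begin{defin}\label{norm}
The models are normalized if (i) all $a_\nu$ are finite, (ii) $\det E_\nu=1$, and (iii) $E_\nu(z;t^0)^{-1}E_\nu(z;t)$ is holomorphic and invertible at $z=\infty$.
\end{defin}

By (iii), $E_\nu^{-1}dE_\nu$ is a rational function of $z$ whose only pole is $a_\nu$. The models of \cite{JMU} are diagonal, with $P=\one$ and unramified $Q$, and for finite $a_\nu$ they satisfy (iii) automatically.

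\begin{lemma}\label{normlemma}
Near $t^0$, any family can be normalized by a M\"obius transformation, a change of the models and a scalar gauge transformation. These operations preserve solvability of the inverse problem. They add to $\omega$ a form that depends only on the local models.
\end{lemma}
\begin{proof}
A M\"obius transformation independent of $t$ makes all poles finite and preserves the residues (\ref{jmu}). Fix a pole. In the new variable $\zeta$ we have $E=e^{\tilde Q}\zeta^LF$, where $\tilde Q$ is the polar part of $Q$ and $F$ is meromorphic. Column reduction gives a matrix $R^0$, holomorphic and invertible at $a(t^0)$, such that $E^0=E(\cdot\,;t^0)R^0$ has the form (\ref{model}).

On a small circle around $a(t^0)$ the loop $(E^0)^{-1}ER^0$ is single-valued and close to $\one$. It therefore equals $G_-G_+^{-1}$, where $G_+$ and $G_-$ are holomorphic and invertible inside and outside the circle, respectively, and are holomorphic in $t$. Put $R=R^0G_+$. Then $ER=E^0G_-$ continues to $\Cb\setminus\{a\}$. The matrix $\zeta^{-L}e^{-\tilde Q}ER$ and its inverse are single-valued and have power growth at $a$ and $\infty$. Hence $ER$ is a local model satisfying (iii). Replacing $(E,\hat\Psi)$ by $(ER,R^{-1}\hat\Psi)$ adds to $\omega$ the term
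\begin{equation}\label{corr}
\res_{z=a}\Tr\left(\partial_zR\,R^{-1}E^{-1}dE\right).
\end{equation}
Finally, divide $E_\nu$ by $\delta_\nu=(\det E_\nu)^{1/N}$ and $\Phi$ by $\prod_\nu\delta_\nu$. This gives (ii), preserves (iii), and adds to $\omega$ the term $N\sum_{\nu'\ne\nu}\res_{z=a_\nu}\partial_z\ln\delta_{\nu'}\,d\ln\delta_\nu$.
\end{proof}

\begin{rmk}
In the setting of \cite{JMU} the matrices $R$ can be taken diagonal. The total correction is then a closed rational form in the times, so $\tau_{\mathrm{JMU}}$ changes by an elementary factor. At a simple pole, resonant or not, one can use the Levelt model $\zeta^L\zeta^\Lambda$, with $L$ triangular and $\Lambda$ an integer diagonal matrix. Its contribution to $\omega$ is the usual $\frac12\res\Tr A^2\,da$. The matrices $R$ can then be taken triangular, only diagonal entries enter (\ref{corr}), and the factor is again elementary. At a resonant irregular pole the definition of $\omega$ involves a choice of model, cf.\ \cite{BM}. Theorem~\ref{thA} shows that every normalized choice makes $\omega$ closed.
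\end{rmk}

\subsection{Admissible contours}
A \emph{reference solution} is an invertible $N'\times N'$ matrix $\cE(z;t)$, holomorphic outside finitely many singular points in $z$, whose monodromy is independent of $t$. We require that $B=\cE^{-1}d\cE$ be rational in $z$, with poles only at certain singular points $a_1,\ldots,a_n$.

Let $\Sigma$ be a finite union of smooth oriented arcs, called edges. Edges meet only at their endpoints, called vertices, and have distinct directions there. Loops are allowed. The edges avoid the singular points, except that they may end at the $a_\nu$. The other vertices are called \emph{regular}.

Each edge carries a branch of $\cE$, a constant nilpotent matrix $\mathsf n=\mathbf u\mathbf v$ and a \emph{weight} $f(z)$. The weight is holomorphic along the closed edge and independent of $t$. The jump on the edge is
\begin{equation}\label{jump}
J=\cE^{-1}(\one+f\mathsf n)\cE=\one+uv,\qquad u=\sqrt f\,e^{h}\cE^{-1}\mathbf u,\qquad v=\sqrt f\,e^{-h}\mathbf v\cE,
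\end{equation}
with a scalar function $h(z;t)$ specified below. The root $\sqrt f$ is chosen continuous along the edge. Note that $v(z)u(z)=0$.

\begin{defin}\label{adm}
The contour is admissible if it has a regular vertex $p$ and the following conditions hold.
\begin{enumerate}
\item[(a)] An edge that ends at some $a_\nu$ has constant weight, and its other end is $p$. Along it $h$ is holomorphic, $h(p;t)=0$, and $h$ and its derivatives have at most power growth at $a_\nu$. The functions $u$ and $v$ are flat at $a_\nu$. On all other edges $h=0$.
\item[(b)] Near each regular vertex, the cyclic product of the jumps $J^{\pm1}$, with signs given by the orientations, is identically $\one$.
\item[(c)] Some $2m$ of the edge ends at $p$ are joined in pairs to form $m$ strands, along which the orientation, $u$ and $v$ are continuous. In cyclic order around $p$, these ends belong to the strands $m,\ldots,1,1,\ldots,m$. At all other edge ends at regular vertices the weight vanishes.
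\end{enumerate}
A family $\Sigma(t)=\kappa_t(\Sigma(t^0))$ is admissible if, in addition, $\kappa_t$ is a smooth family of diffeomorphisms that takes $a_\nu(t^0)$ to $a_\nu(t)$, and $\kappa_t$ is the identity near the regular vertices and on the edges of non-constant weight. The estimates in (a) must hold locally uniformly in $t$, also for the $t$-derivatives.
\end{defin}

These notions are M\"obius invariant, and we use a coordinate in which $\Sigma$ and the $a_\nu$ lie in $\Cb$. The associated RHP asks for a bounded holomorphic matrix $\Psi$ on $\mathbb P^1\setminus\Sigma$ with $\Psi_+=J\Psi_-$ and $\Psi(\infty)=\one$. Any solution has determinant $1$ and is unique.

\subsection{Reduction to an admissible contour}
The next lemma is a variant of the factorization used in \cite{Ber}. For us it is essential that every factor is trivial at the identity.

\begin{lemma}\label{gauss}
There are constant rank one nilpotent matrices $\mathsf n_j$ and rational functions $\phi_j$ on $\mathrm{SL}(N',\Cb)$ such that $g=\prod_j(\one+\phi_j(g)\mathsf n_j)$. The $\phi_j$ are regular where the leading principal minors of $g$ are nonzero, and $\phi_j(\one)=0$.
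\end{lemma}
\begin{proof}
Take the Gauss decomposition of $g$. Its two unipotent factors are ordered products of matrices $\one+\phi\,e_{\alpha\beta}$, where $\phi$ runs over their off-diagonal entries. The diagonal factor is a product of embedded blocks $\operatorname{diag}(x,x^{-1})$, where $x$ runs over the leading principal minors. It remains to use the identity
\[
\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\\frac{1-x}x&1\end{pmatrix}
\left[\one+(x-1)\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\right]
\begin{pmatrix}1&\frac{x-1}x\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{prop}\label{reduction}
Given normalized models and any monodromy data, put $\cE=E_1\oplus\cdots\oplus E_n$. For $t$ near $t^0$ there is an admissible family of contours with elementary weights whose RHP is solvable if and only if the inverse monodromy problem is. In that case
\begin{equation}\label{same}
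-\sum_\nu\res_{z=a_\nu}\Tr\left(\partial_z\Psi\,\Psi^{-1}B\right)=\omega .
\end{equation}
\end{prop}
\begin{proof}
The function $\cE$ is a reference solution of size $N'=nN$, with singular points $a_1,\ldots,a_n,\infty$.

\step1 We first compare $\Phi$ with $\cE$. Add to the $\cD_\nu$ one more domain $\cD_\infty\ni\infty$ attached at $p$, with a cut from $\infty$ to $p$. Fix a branch of $\cE$ on the complement of all cuts. Let $\Pi_1=\one$. For $\nu>1$ let $\Pi_\nu$ act as $\left(\begin{smallmatrix}0&-\one\\\one&0\end{smallmatrix}\right)$ on the blocks $1,\nu$ and trivially on the others. Define
\begin{equation}\label{compare}
\Psi=\cE^{-1}g\,(\Phi\oplus\one),\qquad
g=\begin{cases}\Pi_\nu\,(C_{\nu,j}\oplus\one)&\text{in sector $j$ of }\cD_\nu,\\
\cE(z;t^0)&\text{in }\cD_\infty,\\
\one&\text{elsewhere.}\end{cases}
\end{equation}
The matrix $g$ is unimodular and independent of $t$. The function $\Psi$ has no jumps on the cuts and, by (iii), is holomorphic at $\infty$. We make it equal to $\one$ there by a constant right factor. Its jump on each positively oriented loop $\partial\cD_\nu$, $\partial\cD_\infty$ is $\cE^{-1}g\cE$, with $g$ taken inside the loop.

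On a Stokes arc the jump is $\cE^{-1}(\one+se_{\alpha\beta})\cE$, with $e_{\alpha\beta}$ in the $\nu$th block. Let $h$ be $\frac12(q_\alpha+q_\beta)$ minus its value at $p$. Then $u$ and $v$ are equal to $e^{(q_\beta-q_\alpha)/2}$ times powers and logarithms, so (a) holds. Condition (b) at $p$ follows from the relation between the $\mathsf M_\nu$.

At $a_\nu$ we have
\[
\Psi\sim\left(E_1^{-1}\oplus\cdots\oplus\hat\Psi_\nu\oplus\cdots\oplus E_n^{-1}\right)\cdot\mathrm{const}.
\]
Thus $\Psi$ is bounded. Only the $\nu$th block of $B$ is singular at $a_\nu$, which gives (\ref{same}).

Conversely, let $\Psi$ solve this RHP. Since $J-\one$ is flat at $a_\nu$, Cauchy's formula gives $\Psi$ one asymptotic Taylor series in all sectors there. Normalize $g^{-1}\cE\Psi$ to $\one$ at $\infty$ by a constant right factor. Its last $N'-N$ rows are bounded and have no jumps, so they are constant. Its upper left $N\times N$ block therefore has determinant $1$, and it solves the inverse monodromy problem.

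\step2 Next we make all jumps unipotent. On $\partial\cD_\nu$ the matrix $g$ is constant, and Gaussian elimination writes it as a product of constant transvections. For $\partial\cD_\infty$, choose a constant $g_0\in\mathrm{SL}(N',\Cb)$ such that the leading principal minors of $g_0^{-1}g$ are nonzero at both ends of the loop. Their zeros are isolated, and a small displacement of the loop avoids them. Factor $g_0$ as before, and $g_0^{-1}g$ by Lemma~\ref{gauss}. Now replace each loop by several nearby nested loops based at $p$, one for each factor. Between them $\Psi$ is multiplied by partial products of the new jumps. The RHP is equivalent to the previous one, and (a) and (b) still hold.

\step3 It remains to arrange (c). Choose a sector at $p$ between two consecutive edges, and list all edge ends $\ell_1,\ldots,\ell_m$ counterclockwise from it. Rewrite their jumps in one branch of $\cE$ near $p$. This changes $\mathbf u$ and $\mathbf v$ by constant monodromy matrices. Crossing $\ell_k$ counterclockwise multiplies $\cE\Psi$ by $\one\pm f_k(z)\mathsf n_k$, the sign depending on the orientation. Put $\mathsf N_k=\pm f_k(p)\mathsf n_k$ and
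\[
G(x)=(\one+x\mathsf N_m)\cdots(\one+x\mathsf N_1).
\]
Then $G(0)=\one$, and $G(1)=\one$ by (b). The rational functions $\phi_j(G(x))$ therefore vanish at $x=0$ and $x=1$.

Take a point $p'$ close to $p$ on the bisector of the chosen sector, and put $x=(z-p')/(p-p')$. For small real $\varepsilon$, the arcs $x=s+i\varepsilon s(1-s)$, $0\le s\le1$, join $p'$ to $p$ inside the sector. They have distinct directions at both ends and are otherwise disjoint. Only finitely many of them meet a pole of some $\phi_j(G(x))$. Choose an interval of values of $\varepsilon$ for which none does.

Among these arcs select $\ell_m',\ldots,\ell_1'$, in counterclockwise order at $p$. Give $\ell_k'$ the vectors $\mathbf u_k,\mathbf v_k$, the weight $xf_k(p)$, and the orientation and square root that continue those of $\ell_k$. Crossing all the $\ell_k'$ multiplies $\cE\Psi$ by $G(x)^{-1}$. After $\ell_1'$ select further arcs carrying the factors $\one+\phi_j(G(x))\mathsf n_j$ of Lemma~\ref{gauss}, arranged so that crossing them multiplies $\cE\Psi$ by $G(x)$.

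The total jump across this lens of new arcs is identically $\one$. Hence (b) holds at $p$ and $p'$, and $\Psi$ changes only inside the lens, by bounded unimodular factors. The pairs $\ell'_k\cup\ell_k$ are strands with the cyclic order required in (c). All new weights vanish at $p'$, and those of the additional arcs vanish at $p$ as well.

Finally, for $t$ near $t^0$ let $\kappa_t$ be a translation near each $a_\nu(t^0)$ and the identity outside small disks around these points. The decay on the Stokes arcs persists because the degrees of the $q_\beta-q_\alpha$ are constant.
\end{proof}

\section{Fredholm determinant of an admissible contour}\label{secdet}
\subsection{Integrable operator and its vertex part}
To an admissible contour we attach the operator on $L^2(\Sigma)$ with scalar kernel
\begin{equation}\label{K}
K(z,w)=\frac{v(z)u(w)}{2\pi i\,(w-z)}.
\end{equation}
Choose small radii $r_1<\cdots<r_m$. Let $\cC_k$ be the Jordan curve formed by the part of the $k$th strand in $|z-p|\le r_k$ and an arc of the circle $|z-p|=r_k$. It is oriented along the strand. By the cyclic order in (c), the circular arcs can be chosen so that $\cC_k\setminus\{p\}$ lies inside $\cC_l$ for $k<l$. Let $\hat\Sigma$ be the disjoint union of $\Sigma$ and the $m$ circular arcs, and extend $K$ by zero to $L^2(\hat\Sigma)$.

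Denote by $u_k,v_k$ the values of $u,v$ at $p$ on the $k$th strand. Define
\begin{equation}\label{M}
M(z,w)=\frac{v_ku_l}{2\pi i\,(w-z)}\qquad\text{for }z\in\cC_k,\ w\in\cC_l,
\end{equation}
and $M(z,w)=0$ elsewhere. Since $v_ku_k=0$, we have $M=M_++M_-$, where $M_+$ collects the blocks with $k<l$ and $M_-$ those with $k>l$. The numbers $v_ku_l$ are independent of $t$, because $h(p)=0$ and two branches of $\cE$ differ by a constant left factor. So $M$ is independent of $t$. Put $T=K-M$.

\begin{lemma}\label{arcs}
Let $\gamma,\gamma'$ be smooth compact arcs, and consider kernels with $z\in\gamma$, $w\in\gamma'$.
\begin{enumerate}
\item[(i)] If $k$ is smooth on $\gamma\times\gamma'$ and $\beta>-\frac12$, then $k(z,w)|w-p|^\beta$ is trace class. Its trace norm is bounded by a multiple of a $C^j$ norm of $k$.
\item[(ii)] Let $\gamma,\gamma'$ be short arcs that leave a point $o$ in different directions. Then $(w-z)^{-1}$ is a bounded operator. The kernel $|z-o|^\alpha|w-o|^\beta(w-z)^{-1}$ is trace class if $\alpha,\beta>-\frac12$ and $\alpha+\beta>0$.
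\end{enumerate}
\end{lemma}
\begin{proof}
For (i), extend $k$ to a smooth doubly periodic function of the arc parameters. Its Fourier series is an absolutely convergent sum of rank one operators.

For (ii), translate and rotate so that $o=0$, $\Re w\ge\delta|w|$ and $\Re z\le-\delta|z|$ for some $\delta>0$. Then $|w-z|\ge\delta(|z|+|w|)$, and boundedness follows from Hilbert's inequality. The formula $(w-z)^{-1}=\int_0^\infty e^{\lambda z}e^{-\lambda w}d\lambda$ expresses the weighted operator as an integral of rank one operators of norm $O((1+\lambda)^{-1-\alpha-\beta})$.
\end{proof}

\begin{lemma}\label{split}
The operators $K$ and $M_\pm$ are bounded, and $M_+M_-=M_-M_+=M_\pm^m=0$. For $0\le\beta<\frac12$ the kernel $T(z,w)|w-p|^{-\beta}$ is trace class. In an admissible family, the pullback of $T$ by $\kappa_t$ is smooth in $t$ in the trace norm.
\end{lemma}
\begin{proof}
The operators $M_\pm$ are bounded by Lemma~\ref{arcs}, and $M_\pm^m=0$ because they are strictly block triangular. The kernels of $M_\pm M_\mp$ are linear combinations of the integrals
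\[
\oint_{\cC_k}\frac{dx}{(x-z)(w-x)},
\]
in which $z$ and $w$ lie on the same side of $\cC_k$. These integrals vanish. Hence $M_\pm M_\mp$ annihilates the functions supported away from $p$, and so it is zero.

Cut $\hat\Sigma$ into short arcs and consider the corresponding blocks of $T$. Apart from the bounded factors $\sqrt f$, which are independent of $t$, the kernel $K$ is smooth in three situations:
\begin{itemize}
\item on two disjoint arcs;
\item on equal or consecutive arcs of one edge, because $v(z)u(z)=0$;
\item on two arcs that end at $a_\nu$, because $u,v$ are flat and $|w-z|\ge\delta(|z-a_\nu|+|w-a_\nu|)$.
\end{itemize}
The kernel $M$ is piecewise smooth away from $z=w=p$. Lemma~\ref{arcs}(i) therefore covers all blocks except those between two different edge ends at a regular vertex $o$.

For such a block let $v(o)$ and $u(o)$ be the limits along the respective ends. By (c), these limits are zero off the strands. So in every case
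\[
T(z,w)=\frac{[v(z)-v(o)]\,u(w)+v(o)\,[u(w)-u(o)]}{2\pi i\,(w-z)}.
\]
The brackets are $O(|z-o|^{1/2})$ and $O(|w-o|^{1/2})$, and Lemma~\ref{arcs}(ii) applies.

In a family, the smooth kernels depend smoothly on $t$. The remaining blocks are sums of fixed trace class operators multiplied by bounded functions that are smooth in $t$ in the supremum norm. This proves the last statement.
\end{proof}

Let $\rho_+=|z-p|^{(m+1-k)/4m}$ and $\rho_-=|z-p|^{k/4m}$ on $\cC_k$, and $\rho_\pm=1$ elsewhere. The operator of Theorem~\ref{thA} has the matrix kernel
\begin{equation}\label{bigK}
\mathbf K=\begin{pmatrix}
\rho_+M_+\rho_+^{-1}&0&\rho_+M_+\\
0&\rho_-M_-\rho_-^{-1}&\rho_-M_-\\
T\rho_+^{-1}&T\rho_-^{-1}&T
\end{pmatrix}.
\end{equation}
Its entries involve no integrations.

\begin{prop}\label{trace}
The operator $\mathbf K$ is trace class, and for all $\lambda\in\Cb$
\begin{equation}\label{pert}
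\det(\one-\lambda\mathbf K)=\det\left[(\one-\lambda K)(\one-\lambda M)^{-1}\right]=\prod_j(1-\lambda\lambda_j).
\end{equation}
Here $\lambda_j$ are the nonzero eigenvalues of $K$, counted with algebraic multiplicity, and $\sum_j|\lambda_j|<\infty$.
\end{prop}
\begin{proof}
The exponents of $\rho_\pm$ on the curves $\cC_k$ lie in $(0,\frac14]$. In each nonzero block of $\rho_\pm M_\pm\rho_\pm^{-1}$ the exponent in the numerator is larger than the one in the denominator. Thus the first two rows are trace class by Lemma~\ref{arcs}, and the third by Lemma~\ref{split}.

The first two diagonal entries of $\mathbf K$ are nilpotent. Hence $\det(\one-\lambda\mathbf K)$ is the determinant of the Schur complement
\[
\one-\lambda T\Bigl[\one+\sum_{j\ge1}\lambda^j\left(M_+^j+M_-^j\right)\Bigr]=\one-\lambda T(\one-\lambda M)^{-1}=(\one-\lambda K)(\one-\lambda M)^{-1},
\]
where we used $M_\pm M_\mp=0$. The order of this perturbation determinant at $\lambda\ne0$ is the algebraic multiplicity of $1/\lambda$ for $K$ minus that for $M$ \cite[Ch.~IV, \S3]{GK}. Since $M$ is nilpotent, $K$ and $\mathbf K$ have the same nonzero eigenvalues with the same multiplicities. This gives the product formula.
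\end{proof}

We write $D(t)=\det(\one-\mathbf K(t))$. In view of (\ref{pert}) it may also be denoted by $\det(\one-K)$.

\subsection{Zeros of the determinant}
The following is the correspondence of \cite{IIKS}, with the additional care needed at the vertices.

\begin{prop}\label{solv}
The RHP is solvable if and only if $D\ne0$. In that case
\begin{equation}\label{Psi}
\Psi(z)=\one+\frac1{2\pi i}\int_\Sigma\frac{u(w)\mu(w)\,dw}{w-z},\qquad \mu=(\one-K)^{-1}v,
\end{equation}
and the row vector $\mu$ is flat at those $a_\nu$ which lie on $\Sigma$.
\end{prop}
\begin{proof}
Let $\mathbf c$ be a constant column, and let a scalar function $\mu\in L^2(\Sigma)$ satisfy $\mu=v\mathbf c+K\mu$. Put
\[
\psi(z)=\mathbf c+\frac1{2\pi i}\int_\Sigma\frac{u(w)\mu(w)\,dw}{w-z}.
\]
The equation for $\mu$ shows that $u\mu$ is smooth on the open edges and that $\mu$ is flat at the $a_\nu$. So $\psi$ is bounded away from the regular vertices. The Plemelj formulas give $v\psi_\pm=\mu$ and $\psi_+-\psi_-=u\mu$, whence $\psi_+=J\psi_-$.

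Near a regular vertex $o$, condition (b) provides a piecewise holomorphic matrix $Y$ with the jumps $J$, namely the partial products of the jumps. Both $Y$ and $Y^{-1}$ are bounded, and $Y^{-1}\psi$ is holomorphic in a punctured disk. By the Cauchy-Schwarz inequality, $\psi=O(\operatorname{dist}(z,\Sigma)^{-1/2})$. The integral of $|Y^{-1}\psi|$ over $|z-o|=r$ is therefore $O(r^{1/2})$, and the singularity is removable. Thus $\psi$ is bounded.

If $D\ne0$, then $\one-K$ is invertible by (\ref{pert}), and letting $\mathbf c$ run through the standard basis gives the solution (\ref{Psi}). If $D=0$, there is a nonzero $\mu$ with $\mathbf c=0$. Were the RHP solvable, $\Psi^{-1}\psi$ would be entire and would vanish at $\infty$. This would force $\mu=v\psi_\pm=0$.
\end{proof}

\subsection{Tau function}
\begin{theo}\label{var}
For an admissible family, $D(t)$ is holomorphic. Where it does not vanish,
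\begin{equation}\label{dlnD}
d\ln D=-\sum_\nu\res_{z=a_\nu}\Tr\left(\partial_z\Psi\,\Psi^{-1}B\right),
\end{equation}
with $\Psi$ replaced by its asymptotic Taylor series at $a_\nu$.
\end{theo}
\begin{proof}
As in \cite{TW}, the computation rests on the fact that the derivative of the kernel has essentially finite rank. Fix a point with $D\ne0$. A dot denotes the derivative along a real path through this point, and $B$ now stands for $\cE^{-1}\dot\cE$. Pull all operators back to the contour at this point, and put $\mathsf R=(\one-K)^{-1}$. Since $M$ is constant, Lemma~\ref{split} and (\ref{pert}) give
\[
\dot D/D=-\Tr(\mathsf R\dot K).
\]

\step1 At fixed $z$ we have $\dot v=v(B-\dot h)$ and $\dot u=-(B-\dot h)u$. Let $V(z)$ be the velocity of the point $z\in\Sigma$. Differentiating $K(z,w)dw$ gives $\dot K=K_B+K_1-K_2$, where
\begin{gather*}
K_B(z,w)=\frac{v(z)\left[B(z)-B(w)\right]u(w)}{2\pi i\,(w-z)},\\
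K_1=V(z)\,\partial_zK-\dot h(z)K,\qquad K_2=-\partial_w\left(V(w)K\right)-\dot h(w)K,
\end{gather*}
and the derivatives in $z,w$ are taken along the edges. The function $V$ vanishes near the regular vertices and wherever the weight is not constant. Moreover $\dot h=O(|z-p|)$ at $p$, and $\dot hu$, $\dot hv$ are flat at the $a_\nu$. By Lemma~\ref{arcs}, $K_1$ and $K_2$ are trace class.

Integration by parts gives $KK_1=K_2K$. There are no boundary terms, since at each end of an edge either $V$ or $K$ vanishes. For the same reason
\[
\Tr(K_1-K_2)=\int_\Sigma\frac{d}{dz}\left[V(z)K(z,z)\right]dz=0 .
\]
Using $\mathsf R=\one+\mathsf RK=\one+K\mathsf R$, we obtain
\[
\Tr(\mathsf RK_1)=\Tr K_1+\Tr(\mathsf RKK_1)=\Tr K_2+\Tr(K\mathsf RK_2)=\Tr(\mathsf RK_2).
\]
Therefore $\dot D/D=-\Tr(\mathsf RK_B)$.

\step2 The matrix $B$ is rational and is regular at $\infty$. By the residue theorem,
\begin{equation}\label{KB}
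K_B(z,w)=\frac1{2\pi i}\sum_\nu\res_{x=a_\nu}\frac{v(z)}{z-x}\,B(x)\,\frac{u(w)}{w-x}.
\end{equation}
Here and below all functions of $x$ are expanded in formal series in $x-a_\nu$. Their coefficients lie in $L^2(\Sigma)$ because $u,v,\mu$ are flat. Partial fractions and (\ref{Psi}) give
\[
(\one-K)\frac{\mu}{z-x}=\frac{\mu-K\mu+v\,(\Psi(x)-\one)}{z-x}=\frac{v\,\Psi(x)}{z-x},\qquad\text{so that}\qquad
\mathsf R\,\frac v{z-x}=\frac{\mu}{z-x}\,\Psi(x)^{-1}.
\]
Substituting this into (\ref{KB}), we find
\[
\Tr(\mathsf RK_B)=\sum_\nu\res_{x=a_\nu}\frac1{2\pi i}\int_\Sigma\frac{\mu(w)\Psi(x)^{-1}B(x)u(w)}{(w-x)^2}\,dw
=\sum_\nu\res_{x=a_\nu}\Tr\left(\partial_x\Psi\,\Psi^{-1}B\right).
\]
This proves (\ref{dlnD}).

The right side of (\ref{dlnD}) has type $(1,0)$. Thus the smooth function $D$ satisfies the Cauchy-Riemann equations where $D\ne0$, and trivially in the interior of its zero set. By continuity it satisfies them everywhere.
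\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Apply Propositions~\ref{trace} and \ref{solv} and Theorem~\ref{var} to the family of Proposition~\ref{reduction}. By (\ref{same}) and (\ref{dlnD}), $d\ln D=\omega$.
\end{proof}

\begin{rmk}\label{global}
The proof gives (\ref{main}) on any connected domain over which the models are normalized and $\kappa_t$ exists and fixes $\cD_\infty$. If the poles and the leading terms of the $q_\alpha-q_\beta$ do not depend on $t$, the contour need not move. This is the case for the Jimbo-Miwa systems of Painlev\'e II and IV, so there the formula holds for all $t\in\Cb$.

For Fuchsian systems and for the $2\times2$ systems of \cite{JMU}, with finite poles, one may take any contractible, relatively compact domain in the universal cover of the space of times. The models are triangular, so they can be normalized for all $t$. Place $p$, $\cD_\infty$ and the lens outside a disk that contains all positions of the poles. The isotopy extension theorem then provides $\kappa_t$, supported in that disk and rotating a neighborhood of each $a_\nu$ together with its Stokes rays.
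\end{rmk}

\section{Example: Painlev\'e I}\label{secPI}
\subsection{Five curves}
Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put
\[
W(z)=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}z^{\sigma_3/4},\qquad
\mathsf B=\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad
\cE=e^{\theta(z^{1/2})\sigma_3}W=We^{(\frac45z^2+t)\mathsf B}.
\]
This is a reference solution with singular points $0,\infty$ and monodromy $-i\sigma_1$. The only pole of $B=\mathsf B\,dt$ is $a_1=\infty$.

We recall the linear problem from \cite{Kap}, transposed and with rescaled multipliers. Let $q$ solve (\ref{PI}), and let $t$ not be a pole of $q$. The system (\ref{sys}) with
\[
A=\begin{pmatrix}-q'&2(z-q)\\2z^2+2qz+2q^2+t&q'\end{pmatrix}
\]
has entire solutions $\Phi_k$, $k\in\mathbb Z$, such that
\begin{equation}\label{PIas}
\Phi_k=e^{\theta(z^{1/2})\sigma_3}\left(\one-H\sigma_3z^{-1/2}+O(z^{-1})\right)W
\end{equation}
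in an open sector containing $2\pi(k-1)/5\le\arg z\le2\pi k/5$. They satisfy $\Phi_{k+5}=-i\sigma_1\Phi_k$ and $\Phi_{k+1}=(\one-is_k\mathsf n_k)\Phi_k$, where $\mathsf n_k=e_{12}$ for even $k$ and $\mathsf n_k=e_{21}$ for odd $k$. The multipliers $s_k$ are holomorphic in $(t,q,q')$, are constant on solutions of (\ref{PI}), and obey
\begin{equation}\label{stokes}
s_{k+5}=s_k,\qquad s_{k+3}=1-s_ks_{k+1}.
\end{equation}
The substitutions $q(t)\mapsto\epsilon^2q(\epsilon t)$ with $\epsilon^5=1$ realize all cyclic shifts of the index $k$.

\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that $s_ks_{k+3}=0$ for all $k$. After a shift, $s_0=0$, and (\ref{stokes}) gives $s_2=s_3=1$. Our supposition then forces $s_1=s_4=0$, which contradicts $s_4=1-s_1s_2$. So after a shift we may write $s_1=b\ne0$ and $s_{-2}=e^{2\pi i\sigma}$. Then
\[
s_0=\frac{1-s_{-2}}{b},\qquad s_{-1}=\frac{1-b}{s_{-2}},\qquad s_2=1-s_0s_{-1}.
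\]

At the end of the loops $y=1$ and $c=0$, so that $f_k=s_k$ there. At their start $y=0$ and $c=1$. Since $c^2+y^2=1$, all $f_k$ are holomorphic and vanish at the start. There are no other zeros of $y$ on or between the loops. Put $F_k=\one-if_k\mathsf n_k$. Direct multiplication and (\ref{weights}) give
\begin{equation}\label{product}
F_2F_1F_0F_{-1}F_{-2}=\begin{pmatrix}1-f_0f_{-1}-f_2y&*\\-iy&1-f_0f_1-f_{-2}y\end{pmatrix}
=\begin{pmatrix}c&-iy\\-iy&c\end{pmatrix}=W(z)W(e^{-2\pi i})^{-1}.
\end{equation}
Here we used $f_1+f_{-1}-f_1f_0f_{-1}=y$, and the entry $*$ is fixed by the determinant.

Outside the loops let $\Psi=\cE^{-1}\Phi_k$ in the five sectors between the rays, $k=-2,\ldots,2$. The loops lie in the sector of $\Phi_{-2}$. Each time we cross a loop inwards, multiply $\cE\Psi$ by the corresponding $F_k$. By (\ref{product}), inside the innermost loop
\[
\Psi=e^{-(\frac45z^2+t)\mathsf B}\,W(e^{-2\pi i})^{-1}\Phi_{-2},
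\]
which is holomorphic at $0$. By (\ref{PIas}), $\Psi$ is bounded, with
\begin{equation}\label{PIinf}
\Psi\to\one-He_{21},\qquad\Psi_{12}=-Hz^{-1}+o(z^{-1})\qquad\text{as }z\to\infty.
\end{equation}
Up to a constant right factor, $\Psi$ thus solves the RHP with the jumps $\cE^{-1}F_k\cE$ on $\Gamma_k$.

This contour is admissible for all $t\in\Cb$, with $p=1$, $m=5$, $h=0$ and $\kappa_t=\mathrm{id}$. Indeed, a strand consists of the final part of a loop and the following ray. The nesting of the loops gives the cyclic order required in (c). Condition (b) follows from (\ref{product}) and $\Phi_3=-i\sigma_1\Phi_{-2}$. For both parities of $k$ we can take
\[
u=\sqrt{\frac{-if}{2\xi}}\,e^{-\theta(\xi)}\begin{pmatrix}1\\\xi\end{pmatrix},\qquad
v=\sqrt{\frac{-if}{2\xi}}\,e^{-\theta(\xi)}\begin{pmatrix}-\xi&1\end{pmatrix}.
\]
These are flat at $\infty$, since $\xi^5\sim|z|^{5/2}$ on the rays.

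The expression $\sqrt{dz\,dw}/(w-z)$ is M\"obius invariant, so making the contour bounded replaces $K$ by a unitarily equivalent operator. The results of Section~\ref{secdet} therefore apply. The unitary change of variables $z=\xi^2$, $w=\eta^2$ turns $K$ into $-\mathcal K$, so $D=\det(\one+\mathcal K)$ by Proposition~\ref{trace}. The function $D$ is entire, and it is nonzero away from the poles of $q$ by Proposition~\ref{solv}. Finally, (\ref{dlnD}) and (\ref{PIinf}) give
\[
(\ln D)'=-\res_{z=\infty}\Tr\left(\partial_z\Psi\,\Psi^{-1}\mathsf B\right)=-\lim_{z\to\infty}z\Psi_{12}=H.\qedhere
\]
\end{proof}

\subsection{Dependence on Stokes data}
Our kernels involve choices, such as the position of the lens in Proposition~\ref{reduction} or the pair $\epsilon,\sigma$ in Theorem~\ref{thB}. This agrees with the known interpretation of the tau function as a section of a line bundle, see \cite{Ber,HN}. A short argument shows that some choice is unavoidable.

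\begin{prop}\label{nogo}
There is no family of trace class operators, holomorphic on the whole surface (\ref{stokes}), whose Fredholm determinant is a nonzero constant multiple of $\tau_{\mathrm I}(t)$ for every solution of (\ref{PI}).
\end{prop}
\begin{proof}
Otherwise the determinant at $t=0$ would be a holomorphic function $F(s)$ that vanishes at the multipliers of a solution $q$ exactly when $q$ has a pole at $0$. As a function of $(q(0),q'(0))\in\Cb^2$ it has no zeros, and hence it has a single-valued logarithm.

Now consider the solutions given by the convergent Laurent series
\[
q_a(t)=(t-a)^{-2}-\tfrac a{10}(t-a)^2-\tfrac16(t-a)^3+O\left((t-a)^5\right).
\]
Their multipliers can be computed at a fixed small $t\ne0$, so they are holomorphic in $a$ near $0$. The holomorphic function $F(s(a))$ vanishes at $a=0$ and nowhere else nearby. It cannot have a single-valued logarithm in the punctured disk, which is a contradiction.
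\end{proof}

\end{document}
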